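\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\bf \Large Exact Tests of the Likelihood Ratio Order}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two distributions are likelihood ratio ordered when their receiver
operating characteristic (ROC) curve is concave. The standard tests of
this hypothesis measure the distance between the empirical curve and its
concave hull, and their justification has been asymptotic and pointwise or
local. We show that, conditionally on the hull, equality of the
distributions is least favorable at every sample size. This yields exact,
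distribution-free tests for all $L_p$ distances, with no tuning parameter,
no smoothness assumption, and arbitrary ties. For continuous data, the
resulting area test attains its nominal level asymptotically whenever the
concave curve contains a slanted line segment, and it detects with
probability tending to one certain alternatives against which the classical
area test has vanishing power. We also prove that the classical area test
has the correct asymptotic size uniformly over all continuous, likelihood
ratio ordered pairs.
\end{abstract}

\section{Introduction}

Whenever a higher reading is taken to be stronger evidence, a monotone
likelihood ratio is being assumed. The assumption justifies thresholding a
biomarker, it gives meaning to the notion of good news in economics
(Milgrom 1981), and it underlies shape-constrained estimation (Westling et
al.~2023) and finite sample inference for trade-off functions (Shi et
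al.~2026). It is natural to ask for a test of this assumption whose level
can be trusted.

Specifically, suppose that a real-valued marker is observed independently
on $n_0$ controls with distribution function $F_0$ and on $n_1$ cases with
distribution function $F_1$. Our null hypothesis is the \emph{likelihood
ratio order}, which requires the density
\begin{equation} \label{eq:null}
\rho = \frac{{\rm d} F_1}{{\rm d}(F_0+F_1)}
\end{equation}
to have a nondecreasing version. This is equivalent to concavity of the
\emph{ROC curve}, which interpolates the points $(1-F_0(x),1-F_1(x))$; see
Gneiting and Vogel (2018) for regular and discrete markers and D\"umbgen
and M\"osching (2023) in general.\footnote{In econometrics one speaks of
density ratio ordering and works with the ordinal dominance curve, which is
a reflected ROC curve.}

Dykstra et al.~(1995) developed an asymptotic test for multinomial data.
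For continuous data, Carolan and Tebbs (2005) proposed to reject when the
area, or the largest vertical distance, between the empirical curve and its
concave hull is large, with critical values computed under $F_0=F_1$.
Whether this calibration is legitimate is a delicate matter. Beare and Moon
(2015) derived limit distributions for a fixed, smooth curve. They found
that $F_0=F_1$ is least favorable in this pointwise sense for $L_p$
distances with $p\le 2$, and that it fails to be so for $p>2$. They also
showed that the tests can be very conservative. Beare and Shi (2019) reduce
the conservatism by a bootstrap that uses a tuning parameter to estimate
the linear parts of the curve, and the theory of Fang and Santos (2019)
addresses local perturbations of a fixed curve. To our knowledge, it has
remained open whether tests based on the hull can control their size over
the entire null hypothesis, even asymptotically. Finite sample results are
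available for monotone densities and Gaussian regression (Kulikov and
Lopuha\"a 2004, Durot 2003), but they rest on pathwise comparisons that do
not carry over to two samples.

We give a solution for all sample sizes. The idea is to condition on the
concave hull. The empirical curves that share a hull form a distributive
lattice, and on this lattice a monotone likelihood ratio can only push the
curve toward the hull. The correlation inequality of Fortuin, Kasteleyn,
and Ginibre (1971) turns this observation into a proof. The ingredients
have precedents. Wollan and Dykstra (1986) and Cox and Shi (2023) condition
on active constraints in Gaussian problems, Abramson and Pitman (2011)
decompose exchangeable walks at the vertices of their hull, and Perlman and
Olkin (1980) use the same inequality to prove unbiasedness of tests.

Section~\ref{sec:exact} establishes the conditional comparison and the
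exact tests. Section~\ref{sec:large} studies size and power in large
samples and settles the uniform validity of the classical area test.
Section~\ref{sec:examples} has two examples, and
Section~\ref{sec:discussion} discusses limitations. The longer proofs are
collected in the Appendix.

\section{Finite sample properties of the concave hull} \label{sec:exact}

In this section $F_0$ and $F_1$ are arbitrary. We write $n=n_0+n_1$.

\subsection{Paths, hulls, and gaps}

Let $x_1>\cdots>x_K$ be the distinct values in the pooled sample, with
multiplicities $d_1,\ldots,d_K$, and put $m_j=d_1+\cdots+d_j$. Let $S_j$ be
the number of cases with a marker value of at least $x_j$, and set
$m_0=S_0=0$. We call $S=(S_0,\ldots,S_K)$ the \emph{path}. The \emph{hull}
$h$ is the least concave majorant of the points $(m_j,S_j)$. Its maximal
linear pieces are the \emph{faces}, their end points are the
\emph{vertices}, and
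\[
\Gamma_j=h(m_j)-S_j\ge 0, \qquad j=0,\ldots,K,
\]
are the \emph{gaps}. The linear map $(m,s)\mapsto((m-s)/n_0,s/n_1)$ takes
the interpolated path to the empirical ROC curve, and it takes $h$ to the
concave hull of that curve. The area between the two is
\begin{equation} \label{eq:A}
A=\frac{1}{n_0n_1}\sum_{j=1}^K d_j\,\frac{\Gamma_{j-1}+\Gamma_j}{2}.
\end{equation}
This is the gain in the area under the curve from isotonic recalibration of
the marker (Fawcett and Niculescu-Mizil 2007).

Let $\cF$ be the $\sigma$-field generated by the unlabelled pooled sample
and the hull. The paths with hull $h$ form the set $\cL$ of all
$s\in\mathbb{Z}^{K+1}$ such that
\begin{equation} \label{eq:L}
0\le s_j-s_{j-1}\le d_j \quad \mbox{and} \quad s_j\le h(m_j),
\quad \mbox{with $s_j=h(m_j)$ at the vertices of $h$}.
\end{equation}
The \emph{reference distribution} $\PP^*$ on $\cL$ has weights proportional
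to
\[
w(s)=\prod_{j=1}^K \binom{d_j}{s_j-s_{j-1}}.
\]
It is determined by $\cF$, and it is uniform if there are no ties. A star
marks a quantity computed from a draw from $\PP^*$.

\subsection{A least favorable distribution}

Monotonicity of a function of several variables is understood
coordinatewise. The FKG inequality (Fortuin et al.~1971) states that if a
probability mass function on a finite distributive lattice is proportional
to a function $w$ with
\begin{equation} \label{eq:FKG}
w(s\vee s')\,w(s\wedge s')\ge w(s)\,w(s'),
\end{equation}
then any two nondecreasing functions have nonnegative covariance.

\begin{theorem} \label{thm:main}
Under the likelihood ratio order,
\[
\EE[\varphi(\Gamma)\mid\cF]\le\EE^*\varphi(\Gamma^*)
\]
almost surely for every nondecreasing function\/ $\varphi$, which may
depend on\/ $\cF$. Given\/ $\cF$, the parts of the path under distinct
faces are independent, and the part under a face has exactly its reference
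distribution if\/ $\rho$ is constant on the observations in that face.
\end{theorem}

\begin{proof}
Put $\rho_j=\rho(x_j)$, so that $\rho_1\ge\cdots\ge\rho_K$. With respect to
the $n$-fold product of $F_0+F_1$, which is permutation invariant, the data
have a density with a factor $\rho$ for each case and a factor $1-\rho$ for
each control. Given the pooled sample, the probability of a path $s$ is
therefore proportional to $w(s)\Lambda(s)$, where
\[
\Lambda(s)=\prod_{j=1}^K \rho_j^{\,s_j-s_{j-1}}(1-\rho_j)^{d_j-s_j+s_{j-1}}.
\]
Conditioning on the hull restricts $s$ to $\cL$, whence
\begin{equation} \label{eq:tilt}
\EE[\varphi(\Gamma)\mid\cF]
=\frac{\EE^*[\varphi(\Gamma^*)\Lambda(S^*)]}{\EE^*\Lambda(S^*)},
\end{equation}
with an almost surely positive denominator. The constraints \eqref{eq:L}
and the functions $w$ and $\Lambda$ factorize over the faces. As the number
of cases in a face is fixed, its factor in $\Lambda$ is constant if the
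respective $\rho_j$ are equal. This proves the second statement.

We verify \eqref{eq:FKG} factor by factor. There is equality in the $j$th
factor unless $s$ and $s'$ cross, say $s_{j-1}<s'_{j-1}$ and $s_j>s'_j$. In
that case the increments of $s\vee s'$ and $s\wedge s'$ lie between those
of $s'$ and $s$ and have the same sum, so the inequality follows from the
log-concavity of $k\mapsto\binom{d_j}{k}$. The same observation shows that
$\cL$ is closed under $\vee$ and $\wedge$, and so it is a distributive
lattice.

If all $\rho_j$ lie in $(0,1)$ and $\theta_j=\log(\rho_j/(1-\rho_j))$,
summation by parts gives
\[
\log\Lambda(s)=\mbox{constant}+\sum_{j=1}^{K-1}(\theta_j-\theta_{j+1})\,s_j,
\]
because $s_0=0$ and $s_K=n_1$. Thus $\Lambda$ is nondecreasing on $\cL$.
This remains true in general, as we see by replacing $\rho_j$ with
$\epsilon+(1-2\epsilon)\rho_j$ and letting $\epsilon\downarrow 0$. Since
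$\varphi(\Gamma^*)$ is a nonincreasing function of $S^*$, the FKG
inequality bounds \eqref{eq:tilt} by $\EE^*\varphi(\Gamma^*)$.
\end{proof}

\subsection{Exact tests}

A statistic $T$ is \emph{monotone} if, for given $\cF$, it is a
nondecreasing function of the gaps. Lowering the path lowers the empirical
ROC curve, so the area \eqref{eq:A} and all vertical $L_p$ distances to the
hull, $1\le p\le\infty$, are monotone. So are versions that weight the
faces according to their size. The \emph{conditional $p$-value} is
\[
P=\PP^*(T^*\ge T),
\]
with $T$ held at its observed value.

\begin{corollary} \label{cor:exact}
Under the likelihood ratio order, $\PP(P\le\alpha\mid\cF)\le\alpha$ for
every monotone statistic, all sample sizes, and every\/ $\alpha\in(0,1)$.
The same holds for the Monte Carlo $p$-value\/
$(1+\#\{i:T_i^*\ge T\})/(J+1)$ based on\/ $J$ independent draws from\/
$\PP^*$.
\end{corollary}

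\begin{proof}
In either case the probability of rejection, given $\cF$ and $\Gamma$, is a
nondecreasing function $\varphi$ of $\Gamma$. If $\Gamma$ has the reference
distribution, the $p$-value is valid, by exchangeability in the Monte Carlo
case. Hence $\EE^*\varphi(\Gamma^*)\le\alpha$, and Theorem~\ref{thm:main}
applies.
\end{proof}

The proofs use only the conditional distribution of the labels. They
therefore also yield exact tests of monotonicity in binary regression,
where the outcomes are independent with success probability $\rho(x)$ at
arbitrary design points, once we condition on the number of successes.

Sampling from $\PP^*$ is straightforward. Put $V_K(u)=1$ for $u=n_1$ and
$V_K(u)=0$ otherwise. Working backward, let
\[
V_{j-1}(u)=\sum_{k=0}^{d_j}\binom{d_j}{k}V_j(u+k)
\]
if the value $s_{j-1}=u$ meets the hull constraints in \eqref{eq:L}, and
$V_{j-1}(u)=0$ if not. Under $\PP^*$ the path is a Markov chain that moves
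from $u$ to $u+k$ with probability $\binom{d_j}{k}V_j(u+k)/V_{j-1}(u)$. The
table takes $O(n^2)$ arithmetic operations, and each draw takes $O(n)$.

\section{Size and power in large samples} \label{sec:large}

We now restrict attention to continuous $F_0$ and $F_1$ and to the area
$A$. All limits are taken as
\[
N=n_0n_1/n\to\infty,
\]
with no condition on the proportion $\lambda_n=n_1/n$. For a function $f$
on an interval $I$, let $M_If$ be its least concave majorant and
$D_If=M_If-f$, where we omit the subscript if $I=[0,1]$. If $F_0=F_1$, then
$\sqrt N A$ converges in distribution to
\[
Z=\int_0^1 DB(t)\dd t,
\]
where $B$ is a Brownian bridge (Carolan and Tebbs 2005). The
\emph{classical test} rejects if $\sqrt N A$ exceeds the
$(1-\alpha)$-quantile $z_\alpha$ of $Z$. The \emph{conditional test}
rejects if $P\le\alpha$.

ROC curves can have unbounded slopes, which we avoid by a change of
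coordinates. Replace the marker $X$ by $W=1-(F_0(X)+F_1(X))/2$, and let
$G_0$ and $G$ be the distribution functions of $W$ for controls and cases.
Then $G_0(t)+G(t)=2t$ on $[0,1]$, and the ROC curve consists of the points
$(G_0(t),G(t))$. The function $G$ has slopes in $[0,2]$. Its derivative at
$t$ is $2\rho$, evaluated at the $(1-t)$-quantile of $(F_0+F_1)/2$, so $G$
is concave under the null hypothesis. In general, the area between the ROC
curve and its concave hull is
\[
\Delta=2\int_0^1 DG(t)\dd t.
\]

\subsection{Asymptotic exactness of the conditional test}

A test with a finite sample guarantee might be expected to be conservative.
In fact, the level is exhausted on a large part of the null hypothesis.

\begin{theorem} \label{thm:size}
Suppose that the ROC curve is fixed and concave, and that it contains a
line segment that is neither horizontal nor vertical. Then\/
$\PP(P\le\alpha)\to\alpha$ for every\/ $\alpha\in(0,1)$.
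\end{theorem}

The reason is that the faces that contribute to the area eventually lie
strictly within linear parts of the curve, where Theorem~\ref{thm:main}
holds with equality. The hull thus locates these parts without a tuning
parameter. For comparison, suppose that the only slanted segment has width
and height $\frac12$. By Lemma~\ref{le:upper} below, the classical test
then has a limiting rejection probability of at most
$\PP(Z\ge\sqrt 8\,z_\alpha)$.

\subsection{Power}

Next we let the distributions depend on $n$, and we write $G_n$ and
$\Delta_n$ accordingly.

\begin{theorem} \label{thm:power}
Fix\/ $\alpha\in(0,1)$.
\begin{itemize}
\item[(a)] If\/ $\sqrt N\Delta_n\to\infty$, the power of the conditional
  test tends to one.
\item[(b)] If\/ $G_n$ converges uniformly to a strictly concave function
  and\/ $\sqrt N\Delta_n\to\delta\in(0,\infty)$, the power of the
  conditional test tends to one. If also\/ $\delta<z_\alpha$, the power of
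  the classical test tends to zero.
\end{itemize}
\end{theorem}

Part (a) includes every fixed alternative. Part (b) concerns a small dent
in an otherwise strictly concave curve.

\subsection{Uniform validity of the classical test}

Our last result shows that the calibration of Carolan and Tebbs (2005) is
asymptotically correct in the uniform sense. It allows for kinks, unbounded
likelihood ratios, and curves that vary arbitrarily with the sample size.

\begin{theorem} \label{thm:uniform}
For every\/ $z>0$,
\[
\sup\,\PP(\sqrt N A>z)\to\PP(Z>z),
\]
where the supremum is over all continuous, likelihood ratio ordered pairs\/
$(F_0,F_1)$.
\end{theorem}

Theorems~\ref{thm:size}, \ref{thm:power}, and \ref{thm:uniform} are proved
in the Appendix.

\section{Examples} \label{sec:examples}

Suppose that, in decreasing order of the marker, we observe $r\ge 1$ cases,
then $k$ controls, then $k$ cases, and finally $r$ controls, with no ties.
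The hull has three faces, and only the middle one admits more than one
path. The reference distribution is uniform on its
$\binom{2k}{k}/(k+1)$ paths, among which the observed one has the largest
area. For $k=5$ we obtain $P=1/42$, regardless of $r$. For $r=45$ the
classical statistic equals $\sqrt N A=0.025$. This is far below
$z_{0.05}$, which exceeds $0.47$ because $Z\ge-\int_0^1B(t)\dd t$.

Now suppose that the marker is binary, so that $K=2$. If the higher value
has the higher proportion of cases, there are no gaps and $P=1$. Otherwise
there is a single face, and the reference distribution of $S_1$ is the
hypergeometric distribution truncated to the values that do not exceed its
mean. The conditional $p$-value is then the one-sided $p$-value of Fisher's
exact test, divided by the probability of this range.

\section{Discussion} \label{sec:discussion}

Conditioning on the concave hull reduces the likelihood ratio order to a
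single least favorable distribution that is easy to simulate. The resulting
tests are valid for continuous, discrete, and ordinal markers at all sample
sizes. They include the supremum distance, for which the unconditional
calibration is known to fail.

Conditioning has a price, as the second example shows. A long face is
itself evidence against concavity, and the conditional test does not use
this evidence. We therefore do not claim that it is uniformly more powerful
than the classical test, particularly near $F_0=F_1$. Our large sample
results are confined to the area statistic and continuous data.
Furthermore, Theorem~\ref{thm:uniform} is asymptotic, and we do not know
whether $F_0=F_1$ is least favorable for the unconditional distribution of
$A$ at each finite sample size.

\appendix

\section{Appendix: Proofs}

Throughout, $C$ and $C_1$ are absolute constants, and $\|\cdot\|$ is the
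supremum norm. A line segment of width $a$ and height $b$ in the ROC plane
has \emph{scale}
\[
\sigma=\sqrt{ab\,((1-\lambda)a+\lambda b)},
\]
where $\lambda=\lambda_n$ for the faces of the empirical hull, and
$\lambda=\lim\lambda_n$ for the segments of a limit curve. For
nonoverlapping segments of a single curve, the inequality between geometric
and arithmetic means gives
\begin{equation} \label{eq:scale}
\sum_k\sigma_k^{2/3}\le 1,
\qquad\mbox{and hence}\qquad
\sum_k\sigma_k\le\sup_k\sigma_k^{1/3}\le 1.
\end{equation}

\subsection{The area under a single face}

Consider a face with $i\ge1$ controls, $j\ge1$ cases, and no ties. Put
$\ell=i+j$, and let $E_{i,j}$ be the sum of its gaps under $\PP^*$, divided
by $\sqrt{ij\ell}$. If the face has scale $\sigma$, it contributes $\sigma
E_{i,j}$ to $\sqrt N A^*$. Faces with $ij=0$ contribute nothing.

\begin{lemma} \label{le:face}
We have\/ $\EE^*E_{i,j}\le C$. Furthermore,
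\[
\lim_{\epsilon\downarrow0}\ \limsup_{i,j\to\infty}\ \sup_z\,
\PP^*(z\le E_{i,j}\le z+\epsilon)=0.
\]
\end{lemma}

\begin{proof}
Arrange the $\ell$ labels uniformly at random, without any constraint. Let
$R_k$ be the number of cases among the first $k$ labels, minus $kj/\ell$.
Let $\mu$ be the number of indices $k\in\{1,\ldots,\ell\}$ at which $R_k$
is maximal, and put $E'=\sum_{k=1}^\ell(\max R-R_k)/\sqrt{ij\ell}$. Both
$\mu$ and $E'$ are invariant under cyclic shifts, and exactly $\mu$ of the
$\ell$ shifts stay weakly below the face. Consequently,
\begin{equation} \label{eq:cycle}
\EE^*\psi(E_{i,j})=\frac{\EE[\mu\,\psi(E')]}{\EE\mu}
\le(\EE\mu^2)^{1/2}\,(\EE\psi(E')^2)^{1/2}
\end{equation}
for every $\psi\ge0$.

To bound $\EE\mu^2$ we use the generating function identity of Bizley
(1954). Write $(i,j,\ell)=g\,(i_0,j_0,\ell_0)$ with $g=\gcd(i,j)$, and
consider independent Bernoulli trials with success probability $j/\ell$.
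Let $q_k$ be the probability that their centered partial sums are negative
at the steps $1,\ldots,k\ell_0-1$ and zero at step $k\ell_0$. Let
$k\ell_0f_k$ be the probability that the sum is zero at step $k\ell_0$.
Put $Q(x)=\sum_{k\ge1}q_kx^k$ and $f(x)=\sum_{k\ge1}f_kx^k$. An arrangement
below the face with $\mu=r$ consists of $r$ strictly negative excursions,
so counting shifts gives
\[
f_g\,\PP(\mu=r)=\frac1r\,[x^g]\,Q(x)^r.
\]
Summing over $r$, for every $g$, yields $f=-\log(1-Q)$. Therefore
\[
f_g\,\EE\mu^2=[x^g]\,\frac{Q}{(1-Q)^2}=[x^g]\,(e^{2f}-e^{f}).
\]
By Stirling's formula, $f_k$ lies within a factor of two of $f_1k^{-3/2}$,
and $f_1\le1$. Hence $\sum_{0<l<k}f_lf_{k-l}\le C_1f_k$ for all $k$, and by
induction $[x^g]f^r\le C_1^{r-1}f_g$. It follows that
$\EE\mu^2\le e^{2C_1}/C_1$.

The sequence $R_k/(\ell-k)$ is a martingale, and $\EE R_k^2\le
ij/(2\ell)$. Doob's inequality for $k\le\ell/2$, together with time
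reversal, gives $\EE\max_kR_k^2\le16\,ij/\ell$. Thus $\EE(E')^2\le64$, and
\eqref{eq:cycle} proves the first claim.

As $i,j\to\infty$, the interpolated process $R_{\ell t}/\sqrt{ij/\ell}$
converges weakly to a Brownian bridge (Billingsley 1968, Theorem 24.1). So
$E'$ converges to $\max B-\int_0^1B(t)\dd t$, which has a continuous
distribution (Darling 1983). The second claim follows from \eqref{eq:cycle}
with $\psi$ the indicator of $[z,z+\epsilon]$.
\end{proof}

\subsection{An upper bound for the empirical area}

It suffices to prove the theorems along subsequences. As the functions
$G_n$ have Lipschitz constant 2, we may assume that $\lambda_n\to\lambda$
and that $G_n\to G$ uniformly. Let $\hat G_0$ and $\hat G$ be the empirical
distribution functions of $W$ for controls and cases, and put $\hat H=(\hat
G_0+\hat G)/2$. By Donsker's theorem and the almost sure representation
theorem, we may further assume that, almost surely and uniformly in $t$,
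\begin{align*}
\xi_n(t)&=\sqrt N\,(\hat G_0(t)-2t+G_n(t))\to\xi(t)=\sqrt\lambda\,B_0(2t-G(t)),\\
\eta_n(t)&=\sqrt N\,(\hat G(t)-G_n(t))\to\eta(t)=\sqrt{1-\lambda}\,B_1(G(t)),
\end{align*}
where $B_0$ and $B_1$ are independent Brownian bridges. For a slope $c$ let
$\zeta_{n,c}=(1-c/2)\eta_n-(c/2)\xi_n$, and define $\zeta_c$ likewise from
$\xi$ and $\eta$. Then
\begin{equation} \label{eq:Lc}
L_c(t):=\hat G(t)-c\hat H(t)=G_n(t)-ct+N^{-1/2}\zeta_{n,c}(t).
\end{equation}

Let $Y$ be the linear interpolant of the points $(\hat H(t),\hat G(t))$, so
that $A=2\int_0^1DY(v)\dd v$. By the supporting line description of a
concave majorant,
\begin{equation} \label{eq:support}
\gamma(t):=DY(\hat H(t))=\min_{c\in\mathbb R}\,\max_{u\in[0,1]}\,\{L_c(u)-L_c(t)\},
\end{equation}
and the minimum is attained in $[0,2]$. The function $DY$ has Lipschitz
constant 2, and the jumps of $\hat H$ are at most $1/(2N)$, whence
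\begin{equation} \label{eq:Agamma}
A=2\int\gamma\dd\hat H+O(1/N).
\end{equation}

If $G$ is concave, let $I_k$ be the maximal nondegenerate intervals on
which it is affine. Let $c_k$ be the slope on $I_k$, and let $a_k$, $b_k$,
and $\sigma_k$ be the width, height, and scale of the corresponding segment
of the ROC curve. The interval $I_k$ has length $(a_k+b_k)/2$, and
$\zeta_{c_k}=(a_k\eta-b_k\xi)/(a_k+b_k)$. On $I_k$ this process is an
affine function plus $\sigma_k/(a_k+b_k)$ times a standard Brownian bridge
in rescaled time, and these bridges are independent. Therefore
\begin{equation} \label{eq:V}
V:=2\sum_k\int_{I_k}D_{I_k}\zeta_{c_k}(t)\dd t
\quad\mbox{is distributed as}\quad\sum_k\sigma_kZ_k,
\end{equation}
where the $Z_k$ are independent copies of $Z$.

\begin{lemma} \label{le:upper}
If the limit\/ $G$ is concave, then almost surely
\[
\limsup\,2\sqrt N\int(\gamma-DG_n)\dd\hat H\le V.
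\]
\end{lemma}

\begin{proof}
The integral equals $\int_0^1(\gamma-DG_n)(t_n(v))\dd v$, where
$t_n=t_n(v)$ is the $v$-quantile of $\hat H$, and $t_n\to v$. Let
$c_n\in[0,2]$ be a supergradient of $MG_n$ at $t_n$, so that
\[
e_n(u):=G_n(u)-MG_n(t_n)-c_n(u-t_n)\le0.
\]
For $r\in\mathbb R$ we take $c=c_n+r/\sqrt N$ in \eqref{eq:support} and
obtain
\begin{equation} \label{eq:bound}
\sqrt N\,(\gamma-DG_n)(t_n)\le
\sup_u\,\{\sqrt N e_n(u)-r(u-t_n)+\zeta_{n,c}(u)-\zeta_{n,c}(t_n)\}.
\end{equation}
The choice $r=0$ shows that the left-hand side is bounded above, uniformly
in $n$ and $v$.

Suppose that $G$ is differentiable at $v$ and that $v$ is not an end point
of any $I_k$, which excludes countably many values. Since $MG_n\to G$
uniformly, $c_n\to G'(v)$. Hence $e_n$ converges uniformly to a continuous
function that is negative outside the set $I$ on which $G$ meets its
tangent at $v$. The limit superior of \eqref{eq:bound} is thus at most
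\[
\max_{u\in I}\,\{\zeta_{G'(v)}(u)-\zeta_{G'(v)}(v)-r(u-v)\}.
\]
This is zero if $I=\{v\}$. If $I=I_k$, its infimum over $r$ is
$D_{I_k}\zeta_{c_k}(v)$. The reverse Fatou lemma completes the proof.
\end{proof}

\subsection{Size and power}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Along any sequence in the null hypothesis, $DG_n=0$ and $G$ is concave. By
\eqref{eq:Agamma} and Lemma~\ref{le:upper},
$\limsup\PP(\sqrt NA>z)\le\PP(V\ge z)$.

We compare $V$ and $Z$ by a scaling device of Beare and Moon (2015). By
\eqref{eq:scale} there are nonoverlapping intervals $J_k\subseteq[0,1]$ of
length $\sigma_k^{2/3}$. As $DB\ge D_{J_k}B$ on $J_k$,
\[
Z\ge\sum_k\int_{J_k}D_{J_k}B(t)\dd t.
\]
By Brownian scaling, the right-hand side is distributed as
$\sum_k|J_k|^{3/2}Z_k$, and hence as $V$. So $\PP(V\ge z)\le\PP(Z\ge z)$.

A continuous convex functional of a Gaussian process has no atom, except
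possibly at the lower end of its support (Davydov et al.~1998, Theorem
11.1). For $Z$ that end is zero, because $0\le Z\le2\|B\|$. Therefore
$\PP(Z\ge z)=\PP(Z>z)$.

For the matching lower bound take $F_0=F_1$, so that $G_n(t)=t$. By
\eqref{eq:Lc}, $\sqrt N(Y(v)-v)\to\zeta_1(v)$ uniformly, and $2\zeta_1$ is
a standard Brownian bridge. Hence $\sqrt NA$ converges in distribution to
$Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\bar\sigma_n$ be the largest scale of a face of the empirical hull.
Markov's inequality, Lemma~\ref{le:face}, and \eqref{eq:scale} give
\begin{equation} \label{eq:Markov}
P\le\frac{C\,\bar\sigma_n^{1/3}}{\sqrt NA}.
\end{equation}
Since $\|Y-G_n\|=O(N^{-1/2})$ almost surely, we have
$A=\Delta_n+O(N^{-1/2})$, which proves (a).

In part (b), both $MY$ and $MG_n$ converge uniformly to a strictly concave
function, so their longest affine pieces have lengths tending to zero. In
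particular, $\bar\sigma_n\to0$. If $DG_n(t)>0$, then $t$ lies in an
interval $[u_1,u_2]$ on which $MG_n$ is affine, and at whose ends it equals
$G_n$. Bound the maximum in \eqref{eq:support} from below by the average
over $u_1$ and $u_2$, with weights chosen to have mean $t$. As
$u_2-u_1\to0$ uniformly in $t$, and $\xi$ and $\eta$ are continuous, we
find that $\gamma\ge DG_n-o(N^{-1/2})$ uniformly. Lemma~\ref{le:upper} with
$V=0$ supplies the reverse bound after integration, and so
\[
A=2\int DG_n\dd\hat H+o(N^{-1/2}).
\]
The first term has mean $\Delta_n$ and variance at most
$\|DG_n\|^2/N=o(1/N)$. Thus $\sqrt NA\to\delta$ in probability. This
settles the claim for the classical test, and \eqref{eq:Markov} shows that
$P\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Here $G_n=G$. The test depends on the ranks only, so we may take $-W$ as
the marker, with $\rho=G'(W)/2$. Call a face \emph{pure} if all its
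observations lie in the interior of a single $I_k$. We first show that,
almost surely,
\begin{itemize}
\item[(i)] the largest scale of a face that is not pure tends to zero, and
\item[(ii)] $\liminf\bar\sigma_n>0$, where $\bar\sigma_n$ is the largest
  scale of any face.
\end{itemize}

Both rest on the following observation. Fix $k$, suppose that $u_n$
maximizes $L_{c'_n}$ for some $c'_n\in[0,2]$, and put $r_n=\sqrt
N(c'_n-c_k)$. The function $G(t)-c_kt$ is maximal on $I_k$, so
\eqref{eq:Lc} implies that
\begin{equation} \label{eq:max}
\zeta_{n,c'_n}(u_n)-r_nu_n\ge\zeta_{n,c'_n}(t)-r_nt
\quad\mbox{for all}\quad t\in I_k.
\end{equation}
If $u_n\to u\in I_k$ and $r_n\to r\in\mathbb R$, it follows that $u$
maximizes $\zeta_{c_k}(t)-rt$ over $I_k$.

Suppose that (i) fails. Then, along a subsequence, there are faces that are
not pure and whose widths and heights are bounded away from zero. Let such
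a face consist of the observations in $(u_n,v_n]$, where $u_n$ and $v_n$
both maximize $L_{c'_n}$. We may assume that $(u_n,v_n,c'_n)\to(u,v,c)$.
Then $u<v$, and both points maximize $G(t)-ct$. Hence $[u,v]\subseteq I_k$
and $c=c_k$ for some $k$ with $\sigma_k>0$. Applying \eqref{eq:max} to
$u_n$ and to $v_n$, with $t=(u+v)/2$, shows that $r_n$ is bounded. So $u$
and $v$ maximize $\zeta_{c_k}(t)-rt$ over $I_k$ for some finite $r$. By the
law of the iterated logarithm, almost surely no end point of $I_k$ is such
a maximizer, for any $r$ and any $k$ with $\sigma_k>0$. Thus $u$ and $v$
are interior points and the faces are eventually pure, which is a
contradiction.

For (ii), choose $k$ with $\sigma_k>0$. A Brownian path is not concave, so
there is a nondegenerate closed interval $I'$ in the interior of $I_k$ on
which $D_{I_k}\zeta_{c_k}>0$. Suppose that, infinitely often, some $u_n\in
I'$ corresponds to a vertex of the hull, and hence maximizes some
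$L_{c'_n}$. Taking for $t$ in \eqref{eq:max} the two end points of $I_k$
shows that $r_n$ is bounded. A limit point $u\in I'$ then satisfies
$D_{I_k}\zeta_{c_k}(u)=0$, which is impossible. So the observations in $I'$
eventually belong to a single face, and (ii) follows.

Now write $\sqrt NA=A_1+A_2$ and $\sqrt NA^*=A_1^*+A_2^*$, where the first
terms collect the pure faces. By Theorem~\ref{thm:main}, $A_1$ and $A_1^*$
have the same distribution given $\cF$. For $\epsilon>0$ put
\[
\kappa_\epsilon=\sup_z\,\PP^*(z\le A_1^*\le z+\epsilon)
\qquad\mbox{and}\qquad
\nu_\epsilon=\PP^*(A_2^*>\epsilon).
\]
Since $A_2\ge0$, we have $P\le\PP^*(A_1^*\ge
A_1)+\kappa_\epsilon+\nu_\epsilon$. The first term on the right is the
$p$-value of $A_1$ under its true conditional distribution, whose atoms
have mass at most $\kappa_\epsilon$. Consequently,
\[
\PP(P\le\alpha\mid\cF)\ge\alpha-2\kappa_\epsilon-\nu_\epsilon.
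\]
By (i), \eqref{eq:scale}, and the first part of Lemma~\ref{le:face},
$\nu_\epsilon\to0$ almost surely. By (i) and (ii), the face of largest
scale is eventually pure, its scale is bounded away from zero, and its
numbers of controls and cases tend to infinity. Adding independent terms
cannot increase a concentration function, so the second part of
Lemma~\ref{le:face} gives
$\lim_{\epsilon\downarrow0}\limsup_n\kappa_\epsilon=0$ almost surely.
Fatou's lemma now yields $\liminf\PP(P\le\alpha)\ge\alpha$, and
Corollary~\ref{cor:exact} supplies the reverse inequality.
\end{proof}

\section*{References}

{\small
\begin{list}{}{\leftmargin 7mm \itemindent -7mm \itemsep 0mm \parsep 1mm}

\item Abramson, J.~and Pitman, J.~(2011). Concave majorants of random walks
and related Poisson processes. \emph{Combinatorics, Probability and
Computing}, {\bf 20}, 651--682.

\item Beare, B.~K.~and Moon, J.-M.~(2015). Nonparametric tests of density
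ratio ordering. \emph{Econometric Theory}, {\bf 31}, 471--492.

\item Beare, B.~K.~and Shi, X.~(2019). An improved bootstrap test of
density ratio ordering. \emph{Econometrics and Statistics}, {\bf 10},
9--26.

\item Billingsley, P.~(1968). \emph{Convergence of Probability Measures}.
Wiley, New York.

\item Bizley, M.~T.~L.~(1954). Derivation of a new formula for the number
of minimal lattice paths from $(0,0)$ to $(km,kn)$. \emph{Journal of the
Institute of Actuaries}, {\bf 80}, 55--62.

\item Carolan, C.~A.~and Tebbs, J.~M.~(2005). Nonparametric tests for and
against likelihood ratio ordering in the two-sample problem.
\emph{Biometrika}, {\bf 92}, 159--171.

\item Cox, G.~and Shi, X.~(2023). Simple adaptive size-exact testing for
full-vector and subvector inference in moment inequality models.
\emph{Review of Economic Studies}, {\bf 90}, 201--228.

\item Darling, D.~A.~(1983). On the supremum of a certain Gaussian process.
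\emph{Annals of Probability}, {\bf 11}, 803--806.

\item Davydov, Yu.~A., Lifshits, M.~A.~and Smorodina, N.~V.~(1998).
\emph{Local Properties of Distributions of Stochastic Functionals}.
American Mathematical Society, Providence.

\item D\"umbgen, L.~and M\"osching, A.~(2023). On stochastic orders and
total positivity. \emph{ESAIM: Probability and Statistics}, {\bf 27},
461--481.

\item Durot, C.~(2003). A Kolmogorov-type test for monotonicity of
regression. \emph{Statistics \& Probability Letters}, {\bf 63}, 425--433.

\item Dykstra, R., Kochar, S.~and Robertson, T.~(1995). Inference for
likelihood ratio ordering in the two-sample problem. \emph{Journal of the
American Statistical Association}, {\bf 90}, 1034--1040.

\item Fang, Z.~and Santos, A.~(2019). Inference on directionally
differentiable functions. \emph{Review of Economic Studies}, {\bf 86},
377--412.

\item Fawcett, T.~and Niculescu-Mizil, A.~(2007). PAV and the ROC convex
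hull. \emph{Machine Learning}, {\bf 68}, 97--106.

\item Fortuin, C.~M., Kasteleyn, P.~W.~and Ginibre, J.~(1971). Correlation
inequalities on some partially ordered sets. \emph{Communications in
Mathematical Physics}, {\bf 22}, 89--103.

\item Gneiting, T.~and Vogel, P.~(2018). Receiver operating characteristic
(ROC) curves. Preprint, arXiv:1809.04808.

\item Kulikov, V.~N.~and Lopuha\"a, H.~P.~(2004). Testing for a monotone
density using $L_k$-distances between the empirical distribution function
and its concave majorant. Technical report, EURANDOM.

\item Milgrom, P.~R.~(1981). Good news and bad news: Representation
theorems and applications. \emph{Bell Journal of Economics}, {\bf 12},
380--391.

\item Perlman, M.~D.~and Olkin, I.~(1980). Unbiasedness of invariant tests
for MANOVA and other multivariate problems. \emph{Annals of Statistics},
{\bf 8}, 1326--1341.

\item Shi, K., Wang, Q.~and Ma, C.~(2026). When are trade-off functions
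testable from finite samples? Preprint, arXiv:2605.10774.

\item Westling, T., Downes, K.~J.~and Small, D.~S.~(2023). Nonparametric
maximum likelihood estimation under a likelihood ratio order.
\emph{Statistica Sinica}, {\bf 33}, 573--591.

\item Wollan, P.~C.~and Dykstra, R.~L.~(1986). Conditional tests with an
order restriction as a null hypothesis. In \emph{Advances in Order
Restricted Statistical Inference}, Springer, New York, 279--295.

\end{list}
}

\end{document}
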